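\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LG}{\mathfrak{L}(G,\lambda)}
\newcommand{\RG}{\mathfrak{R}(G,\rho)}
\newcommand{\HG}{\mathcal{H}_G}
\newcommand{\BH}{\mathcal{B}(\mathcal{H}_G)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Commutant Theorem for Weighted Graph Algebras]
{A Short Proof of the Commutant Theorem for Weighted Shift
Directed Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kribs, Levene and Power showed that the commutant of the algebra $\LG$
generated by bounded weighted left creation operators of a countable
directed graph is generated by the bounded companion right creation
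operators. We give a short, self-contained proof which uses no integration
and takes a single limit: every operator $S$ in the commutant is the weak
limit of explicit polynomials of the form $W^*(S\otimes I)W$ with
$\|W\|\le1$. As an application, we characterize the weights for which $\LG$
equals its double commutant.
\end{abstract}
\maketitle

\section{Introduction}

An operator which commutes with an injective unilateral weighted shift is a
limit of polynomials in that shift~\cite{shields,shieldswallen}. In
noncommutative versions of this fact, the commutant of an algebra of left
creation operators is generated by right creation operators. Such results
are known for free semigroup algebras~\cite{davidsonpitts}, for free
semigroupoid algebras~\cite{kribspower}, and for weighted shifts on Fock
space~\cite{kribs}; see~\cite{muhlysolel,popescu} for related work on
weighted Hardy algebras. The theorem of Kribs, Levene and
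Power~\cite[Theorem~3.7]{klp} gives $\LG'=\RG$ for every countable directed
graph $G$ and every left-bounded weight $\lambda$, even when some of the
right creation operators are unbounded.

In this paper we give a simpler proof of that theorem, in the same
generality. An operator $S$ in the commutant is easily seen to have a formal
series in the right creation operators, and the work lies in summing it.
In~\cite{klp} this takes two stages. First $S$ is recovered from its
homogeneous parts by integration against the Fej\'er kernel. Then each
homogeneous part, which may still be an infinite series, is approximated
along an exhaustion of $G$ by finite subgraphs. We remove the second stage
by giving the $j$th edge degree $j$ rather than degree $1$. In place of the
first we use one matrix identity, which gives both the norm bound and the
convergence of the approximating polynomials.

Section~2 recalls the definitions and absorbs the weights into the basis.
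Section~3 contains the proof, followed by a comparison with earlier
arguments. Section~4 is an application, on which the commutant theorem does
not depend. There we find a necessary and sufficient condition for
$\LG''=\LG$, which recovers the double commutant theorems of~\cite{klp} and
answers the question in~\cite[Remark~4.10]{klp}. None of our proofs uses a
result from the papers cited.

\section{Weighted Shifts on the Fock Space of a Graph}

We take our definitions from~\cite{klp}. Let $G$ be a countable directed
graph and let $G^+$ be its set of finite paths, vertices included. A path
$v$ has source $s(v)$ and range $r(v)$, and the product $wv$ is defined when
$s(w)=r(v)$. The Fock space $\HG=\ell^2(G^+)$ has orthonormal basis
$\{\xi_v\}$. Any vector indexed by an undefined product is understood to be
zero.

A \emph{left weight} $\lambda$ and a \emph{right weight} $\rho$ are
functions $G^+\times G^+\to[0,\infty)$ such that $\lambda(v,w)>0$ exactly
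when $wv$ is defined, $\rho(v,u)>0$ exactly when $vu$ is defined, and
\[
\lambda(v,w_2w_1)=\lambda(w_1v,w_2)\lambda(v,w_1),\qquad
\rho(v,u_1u_2)=\rho(vu_1,u_2)\rho(v,u_1)
\]
whenever $w_2w_1v$, respectively $vu_1u_2$, is defined. The weight $\rho$ is
a \emph{right companion} to $\lambda$ if
\begin{equation}\label{eq:square}
\rho(wv,u)\lambda(v,w)=\lambda(vu,w)\rho(v,u)
\quad\text{whenever $wvu$ is defined.}
\end{equation}
Put $\lambda(w)=\sup_v\lambda(v,w)$ and $\rho(u)=\sup_v\rho(v,u)$. When
these numbers are finite, the formulas
\[
L_{\lambda,w}\xi_v=\lambda(v,w)\xi_{wv},\qquad
R_{\rho,u}\xi_v=\rho(v,u)\xi_{vu}
\]
define bounded operators. The weight $\lambda$ is \emph{left-bounded} if
every $\lambda(w)$ is finite. We write $G^+_\rho=\{u:\rho(u)<\infty\}$.

\begin{defn}
The algebras $\LG$ and $\RG$ are the unital algebras, closed in the weak
operator topology (WOT), generated by
$\{L_{\lambda,w}:\lambda(w)<\infty\}$ and by
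$\{R_{\rho,u}:u\in G^+_\rho\}$ respectively.
\end{defn}

From now on $\rho$ is a right companion to $\lambda$. Set
$\alpha(v)=\lambda(s(v),v)>0$. The identity defining a left weight, applied
to the product $w\,v\,s(v)$, and Eq.~\eqref{eq:square}, applied to the
product $v\,s(v)\,u$, give
\[
\lambda(v,w)=\frac{\alpha(wv)}{\alpha(v)},\qquad
\rho(v,u)=q(u)\frac{\alpha(vu)}{\alpha(v)},\quad
\text{where } q(u)=\frac{\rho(r(u),u)}{\alpha(u)}>0.
\]
(The \emph{canonical} right companion of~\cite{klp} is the one with $q=1$.)
In particular, $u\in G^+_\rho$ if and only if
$\sup_v\alpha(vu)/\alpha(v)<\infty$.

The vectors $\zeta_v=\alpha(v)\xi_v$ form an orthogonal basis of $\HG$.
Since unweighted operators will not appear, we abbreviate the generators of
the two algebras to $L_w=L_{\lambda,w}$ and $R_u=q(u)^{-1}R_{\rho,u}$. Then
\begin{equation}\label{eq:basis}
L_w\zeta_v=\zeta_{wv},\qquad R_u\zeta_v=\zeta_{vu}.
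\end{equation}

\section{The Commutant}

Enumerate the vertices of $G$ as $x_1,x_2,\dots$ and the edges as
$e_1,e_2,\dots$; either list may be finite. Give each vertex degree $d(x)=0$,
and give the other paths the degree
\[
d(e_{j_1}\cdots e_{j_k})=j_1+\dots+j_k,
\]
so that $d(vu)=d(v)+d(u)$. For $n\ge1$, let $V_n=\{x_j:j\le n\}$ and
\[
F_n=\{u\in G^+: d(u)<n\text{ and } r(u),s(u)\in V_n\}.
\]
The set $F_n$ is finite, since each of its elements is a vertex in $V_n$ or
a word of length less than $n$ in the edges $e_j$ with $j<n$.

\begin{lem}\label{lem:main}
Let $S\in\BH$, and suppose that there are scalars $c_u$ with
\begin{equation}\label{eq:series}
S\zeta_v=\sum_{u\in G^+}c_u\zeta_{vu}\qquad\text{for all } v\in G^+.
\end{equation}
Then $c_u=0$ unless $u\in G^+_\rho$, and the finite sums
\[
p_n=\sum_{u\in F_n\cap G^+_\rho}\Big(1-\frac{d(u)}n\Big)c_uR_u
\]
satisfy $\|p_n\|\le\|S\|$ and converge to $S$ in the WOT.
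\end{lem}

\begin{proof}
The terms in Eq.~\eqref{eq:series} are orthogonal, so
$|c_u|\alpha(vu)\le\|S\zeta_v\|\le\|S\|\alpha(v)$ whenever $vu$ is defined.
This proves the first assertion.

Fix $n$. If $s(v)\in V_n$, let $h_v\in\ell^2(\mathbb N)$ be the unit vector
equal to $n^{-1/2}$ on the interval $\{d(v)+1,\dots,d(v)+n\}$ and to zero
elsewhere. If $s(v)\notin V_n$, let $h_v=0$. The interval for $vu$ is the
interval for $v$ translated by $d(u)$. Since $s(v)=r(u)$ and $s(vu)=s(u)$,
we obtain
\[
\ip{h_v}{h_{vu}}=
\begin{cases}
1-d(u)/n&\text{if } u\in F_n,\\
0&\text{otherwise.}
\end{cases}
\]
The vectors $\xi_v\otimes h_v$ are orthogonal and have norm at most $1$, so
$W\xi_v=\xi_v\otimes h_v$ defines a contraction
$W\colon\HG\to\HG\otimes\ell^2(\mathbb N)$. For all $v,w\in G^+$,
\begin{equation}\label{eq:key}
\ip{p_n\zeta_v}{\zeta_w}
=\ip{S\zeta_v}{\zeta_w}\ip{h_v}{h_w}
=\ip{(S\otimes I)W\zeta_v}{W\zeta_w}.
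\end{equation}
Indeed, both sides of the first equality vanish unless $w=vu$ with
$u\in F_n\cap G^+_\rho$, and then both equal $(1-d(u)/n)c_u\alpha(w)^2$.

Thus $p_n=W^*(S\otimes I)W$, and so $\|p_n\|\le\|S\|$. For fixed $v$ and $w$
we have $\ip{h_v}{h_w}\to1$ as $n\to\infty$. By Eq.~\eqref{eq:key}, the
bounded sequence $p_n$ converges to $S$ entrywise, and hence in the WOT.
\end{proof}

The commutant theorem follows at once.

\begin{thm}[Kribs--Levene--Power]\label{thm:commutant}
Let $\lambda$ be a left-bounded left weight on a countable directed graph
$G$, and let $\rho$ be any right companion to $\lambda$, for instance the
canonical one. Then $\LG'=\RG$.
\end{thm}

\begin{proof}
For $u\in G^+_\rho$, Eq.~\eqref{eq:basis} gives
$L_wR_u\zeta_v=\zeta_{wvu}=R_uL_w\zeta_v$. Commutants are WOT-closed unital
algebras, so $\RG\subseteq\LG'$.

Conversely, let $S\in\LG'$. For a vertex $x$, the operator $L_x$ is the
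projection onto the closed span of $\{\zeta_u:r(u)=x\}$, and
$S\zeta_x=L_xS\zeta_x$. We may therefore define scalars $c_u$, for all
$u\in G^+$, by $S\zeta_x=\sum_{r(u)=x}c_u\zeta_u$. For every path $v$,
\[
S\zeta_v=SL_v\zeta_{s(v)}=L_vS\zeta_{s(v)}=\sum_{u\in G^+}c_u\zeta_{vu}.
\]
Hence $S\in\RG$ by Lemma~\ref{lem:main}.
\end{proof}

\begin{rem}
The closest earlier proof is that of~\cite{klp}, which develops the Ces\`aro
sum arguments given for special cases in \cite{davidsonpitts},
\cite[Theorem~2.3]{kribs} and \cite[Theorem~4.2]{kribspower}. It rests on
three lemmas: an operator form of Fej\'er's theorem (Lemma~3.3 there), a
membership criterion for bounded sesquilinear forms, which needs a second
norm estimate and a second limit (Lemma~3.4), and the separating property of
the vacuum vectors (Lemma~3.6). Here the finiteness of $F_n$ and
Eq.~\eqref{eq:key} replace the first two, and the third is not needed.

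The ingredients are individually familiar. The coefficients $c_u$ are read
off from the vacuum vectors as in all the papers just mentioned, and the
factors $1-d(u)/n$ are Fej\'er's. The function $\alpha$ is the path weight
of~\cite{klp}, and the basis $\{\zeta_v\}$ is the weighted power series
model of~\cite{shields}, used for Fock space in~\cite{popescu}. Writing a
Schur product with a Gram matrix as $W^*(S\otimes I)W$ is standard
(see~\cite{paulsen}), as is the use of normalized indicator functions of
F{\o}lner sets (see~\cite{brownozawa}). Giving the $j$th generator length
$j$ is the usual way to put a proper metric on a countable group. Our
contribution is to combine these so that every countable graph is handled
in one step.
\end{rem}

\begin{rem}
The convergence in Lemma~\ref{lem:main} is in fact strong, because
\[
\|(S-p_n)\zeta_v\|^2
=\sum_{r(u)=s(v)}\big(1-\ip{h_v}{h_{vu}}\big)^2\|c_u\zeta_{vu}\|^2\to0
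\]
by dominated convergence. So every contraction in $\LG'$ is the strong limit
of a sequence of contractive polynomials in the bounded right creation
operators.
\end{rem}

\section{The Double Commutant}

Lemma~\ref{lem:main} and its proof use nothing about $\alpha$ except that it
is strictly positive. We may therefore apply it with the same $\alpha$ and
with all edges reversed, which interchanges left and right. Thus an operator
$T\in\BH$ belongs to $\LG$ provided that there are scalars $c_w$ such that
\begin{equation}\label{eq:left}
T\zeta_v=\sum_{w\in G^+}c_w\zeta_{wv}
\end{equation}
for all $v\in G^+$.

Let $\sim$ be the smallest equivalence relation on $G^+$ such that
$v\sim vu$ whenever $u\in G^+_\rho$ and $vu$ is defined.

\begin{thm}\label{thm:double}
Let $\lambda$ be a left-bounded left weight on a countable directed graph
$G$, with right companion $\rho$. The following are equivalent:
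\begin{enumerate}
\item[(i)] $\LG''=\LG$;
\item[(ii)] $v\sim r(v)$ for every path $v$;
\item[(iii)] $e\sim r(e)$ for every edge $e$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:commutant}, $\LG''=\RG'$.

Assume (i) and fix $v$. The identity
$\ip{T\xi_v}{\xi_v}=\ip{T\xi_{r(v)}}{\xi_{r(v)}}$ holds for $T=I$ and for
each $T=L_w$. These operators span a WOT-dense subspace of $\LG$, so it
holds throughout $\LG$. Let $P$ be the projection onto the closed span of
$\{\zeta_z:z\sim v\}$. By Eq.~\eqref{eq:basis}, $P$ commutes with $R_u$ for
every $u\in G^+_\rho$, so $P\in\LG$. Taking $T=P$ gives $r(v)\sim v$, which
is (ii).

Assume (ii) and let $T\in\RG'$. For a vertex $x$, the operator $R_x$ is the
projection onto the closed span of $\{\zeta_z:s(z)=x\}$, and it commutes
with $T$. So we may write $T\zeta_x=\sum_{s(w)=x}c_w\zeta_w$, and with these
scalars Eq.~\eqref{eq:left} holds at every vertex. Now let $vu$ be defined,
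with $u\in G^+_\rho$. As $T$ commutes with $R_{s(v)}$ and $R_u$, there are
scalars $b_z$ with
\[
T\zeta_v=\sum_{s(z)=s(v)}b_z\zeta_z,\qquad
T\zeta_{vu}=R_uT\zeta_v=\sum_{s(z)=s(v)}b_z\zeta_{zu}.
\]
Since $zu=wvu$ if and only if $z=wv$, Eq.~\eqref{eq:left} says the same
thing at $v$ as at $vu$: namely, that $b_z=c_w$ when $z=wv$, and $b_z=0$
when $z$ is not of this form. The set of paths at which it holds is
therefore a union of equivalence classes containing all the vertices.
By~(ii) this set is $G^+$, so $T\in\LG$. This proves (i).

Clearly (ii) implies (iii). Conversely, equivalent paths have the same
range, and $v\sim v'$ implies $wv\sim wv'$ when $wv$ is defined, since both
statements hold for the generating pairs. So (iii) gives $we\sim w$ whenever
$we$ is defined, and (ii) follows by induction on length.
\end{proof}

The next result is \cite[Theorem~4.4]{klp} without the assumption that $G$
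is finite. The case $G^+_\rho=G^+$ is \cite[Theorem~4.2]{klp}.

\begin{cor}\label{cor:tails}
In the setting of Theorem~\ref{thm:double}, suppose that for each $v\in G^+$
there is $u\in G^+_\rho$ with $vu\in G^+_\rho$. Then $\LG''=\LG$.
\end{cor}

\begin{proof}
We have $v\sim vu=r(v)(vu)\sim r(v)$.
\end{proof}

We close by showing that this sufficient condition is not necessary.

\begin{exa}
Let $G$ have one vertex $\phi$ and two loops $e,f$, and let
$M\subseteq G^+$ be the monoid generated by $e$ and $fe$. No word in $M$
contains $ff$. Writing $|w|$ for the length of $w$, put
\[
m(v)=\min\{|w|: v=wu\text{ for some }u\in M\},
\]
and consider the companion weights
\[
\lambda(v,w)=2^{m(wv)-m(v)},\qquad \rho(v,u)=2^{m(vu)-m(v)}.
\]
Since $m(wv)\le|w|+m(v)$, the weight $\lambda$ is left-bounded. Since
$m(vu)\le m(v)$ for $u\in M$, we have $M\subseteq G^+_\rho$. Hence
$e\sim\phi$ and $f\sim fe\sim\phi$, and Theorem~\ref{thm:double} gives
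$\LG''=\LG$.

On the other hand, if $u$ contains $ff$, then $m(e^ku)>k$ and $m(e^k)=0$ for
every $k$, so $\rho(u)=\infty$. The hypothesis of Corollary~\ref{cor:tails}
therefore fails at $v=ff$.
\end{exa}

\end{document}
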